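\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mc O}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[]{Semi-stable locus and toric quotient of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary projective spherical variety, acted on by the Chevalley opposite of its generic stabilizer. We determine the semi-stable locus in every characteristic. In characteristic zero we show that the quotient is the toric variety of the moment polytope. The quotient of a product of any two spherical varieties without simple spherical roots is also toric.
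\end{abstract}

\maketitle

\subsection{Introduction}
He and Starr \cite{HS} determined the semi-stable locus for conjugation on the wonderful compactification of an adjoint group, and identified the quotient with $\bar T/W$. De Concini, Kannan and Maffei \cite{DKM} did the same for a symmetric subgroup $H$ acting on a smooth toroidal completion of $G/H$. These results extend theorems of Steinberg \cite{St} and Richardson \cite{Ri} to the boundary.

The natural setting for the question is an arbitrary spherical subgroup $H$. When $H$ is reductive, $H\backslash\backslash G//H$ is the base of the relative trace formula of $G/H$. Sakellaridis \cite{Sa} showed that for the rank one spaces which he treats it is again a torus modulo a Weyl group. We will see that in higher rank it need not be a quotient of any smooth variety by a finite group. What holds in general is that the quotient is toric.

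Let $X$ be any projective embedding of $G/H$, possibly singular, and let $H^-$ be the image of $H$ under a Chevalley involution. The group $H$ need not be reductive. In characteristic zero we prove that $X//H^-$ is the toric variety of the moment polytope of $X$; if $H$ is reductive, then $H^-$ is conjugate to $H$. We describe the semi-stable locus in every characteristic. We also treat two unrelated spherical varieties $X$ and $Y$, neither of which has a simple root among its spherical roots. In characteristic zero $(X\times Y)//G$ is then toric, and the total coordinate ring of $X\times Y$ is free over its invariants. In positive characteristic we prove only that these quotients are finite covers of the toric varieties.

The proof combines two known ideas. The first is the comparison of invariants with their leading terms, due to Popov \cite{Po} and Grosshans \cite{Gr}. Panyushev \cite{Pa} applied it to doubled actions on affine varieties in characteristic zero. The case of Theorem \ref{thm-quot} in which a factorial affine variety is paired with its opposite, so that the invariants form a polynomial ring, goes back to his work. The second is the total coordinate ring of a spherical variety, studied by Brion \cite{Br}. That $\bar T/W$ is toric is known; see \cite{CGS}.

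\subsection{Notations}
Let $G$ be a connected reductive group over an algebraically closed field $k$. A central isogeny does not change invariants, so we assume that $G$ is the product of a simply connected semisimple group and a torus $C$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups. For a simple root $\alpha$, we denote by $\omega_\alpha$, $s_\alpha$ and $P_\alpha\supset B$ the fundamental weight, the simple reflection and the minimal parabolic subgroup.

For a weight $\lambda$, let $\hgt(\lambda)$ be its pairing with the sum of the positive coroots. We fix a total order on $X^*(T)$, compatible with addition, such that $\hgt(\mu)<\hgt(\lambda)$ implies $\mu<\lambda$.

Let $\theta$ be a Chevalley involution, so that $\theta(t)=t^{-1}$ on $T$ and $\theta(B)=B^-$. For a $G$-variety $X$, the \emph{opposite} $X^*$ is the same variety with the action twisted by $\theta$. A linearized invertible sheaf on $X$ gives one on $X^*$. For a subgroup scheme $H$, set $H^-=\theta(H)$.

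\medskip\noindent
\textbf{Fact 1.} (Geometric reductivity, \cite{Ha})
Let $V\to V'$ be a surjection of finite dimensional $G$-modules and let $v\in V'$ be invariant. For some $q\geq1$, the element $v^q$ lifts to an invariant of $\Sym^qV$. In characteristic zero one may take $q=1$.

\medskip\noindent
\textbf{Fact 2.}
Every invertible sheaf on a normal $G$-variety has a linearization, and two linearizations differ by a character of $G$, \cite{Br2}.

\subsection{Spherical varieties}
A \emph{spherical variety} is a normal $G$-variety $X$ with a dense $B$-orbit. Let $\mc B$ be its set of $B$-stable prime divisors. Those which are not $G$-stable are the \emph{colors}; they form a subset $\mc D$.

\medskip\noindent
\textbf{Fact 3.}
The set $\mc B$ is finite and generates $\Cl(X)$. A nonzero rational function is a $B$-eigenvector if and only if its divisor is $B$-stable. Such a function is determined up to a scalar by its weight, \cite[\S17]{Ti}.

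\medskip
Choose a linearization of $\OO(D)$ on the smooth locus of $X$ for each $D\in\mc B$. Set $\Pi=\ZZ^{\mc B}\times X^*(G)$ and
$$R=\bigoplus_{(E,\chi)\in\Pi}H^0(X,\OO(E))\otimes\chi .$$
This is a $\Pi$-graded domain with a rational $G$-action. By Facts 2 and 3, every linearized invertible sheaf on $X$ is represented by an element of $\Pi$.

Let $\Gamma$ be the monoid of homogeneous $B$-eigenvectors of $R$, taken up to scalars and written additively. For $m\in\Gamma$ we write $v_m$ for a representative, $\deg m\in\Pi$ for its degree and $\wt(m)$ for its weight, which is dominant. By Fact 3, \emph{$m$ is determined by $\deg m$ and $\wt(m)$}.

Taking the divisor of zeros gives a homomorphism $\Gamma\to\NN^{\mc B}$. It is split by the canonical sections $s_D$ of the sheaves $\OO(D)$, and a section with zero divisor is a unit of $R$. Hence
\begin{equation}\label{eq-free}
\Gamma=\NN^{\mc B}\times\Gamma^\times ,
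\end{equation}
where the group of units $\Gamma^\times$ is a lattice. If $m\in\Gamma^\times$, then $\pm\wt(m)$ are both dominant, so $v_m$ is a $G$-eigenvector. Every character of $G$ is the weight of a unit.

Let $\omega_D$ be the weight of $s_D$. We say that $\alpha$ \emph{moves} $D$ if $P_\alpha D\neq D$, or equivalently if $\langle\omega_D,\alpha^\vee\rangle\neq0$. Consider the condition
$$(*)\qquad\text{every simple root moves at most one color.}$$
It holds for all embeddings of reductive groups, twisted or not, and for horospherical varieties. The next fact serves only to translate our hypotheses.

\medskip\noindent
\textbf{Fact 4.}
In characteristic zero, $(*)$ holds if and only if no simple root is a spherical root of $X$. Moreover $\langle\omega_D,\alpha^\vee\rangle\leq1$ unless $2\alpha$ is a spherical root, \cite{Lu}, \cite[\S30]{Ti}.

\subsection{Pairs of spherical varieties}
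Let $X$ and $Y$ be spherical varieties with linearized invertible sheaves $\mc L$ and $\mc M$. From now on we assume that we are in one of the following cases.
\begin{enumerate}
\item[(a)] $X$ is arbitrary, $Y$ is a nonempty $G$-stable open subset of $X^*$, and $\mc M=\mc L|_Y$.
\item[(b)] Both $X$ and $Y$ satisfy $(*)$, and $\mc L$, $\mc M$ are arbitrary.
\end{enumerate}
We study the graded ring
$$A(\mc L,\mc M)=\bigoplus_{n\geq0}H^0(X\times Y,\mc L^{\otimes n}\boxtimes\mc M^{\otimes n})^G .$$
A point of $X\times Y$ is \emph{semi-stable} if some homogeneous element of positive degree does not vanish at it. For projective varieties and ample sheaves this is Mumford's notion, and $\Proj A(\mc L,\mc M)=(X\times Y)//G$.

If $Y=G/H'$ and $H'$ acts by $\chi$ on the fiber of $\mc M$ at the base point, then
\begin{equation}\label{eq-transfer}
A(\mc L,\mc M)=\bigoplus_{n\geq0}\bigl(H^0(X,\mc L^{\otimes n})\otimes\chi^{n}\bigr)^{H'} .
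\end{equation}
So the action of $H'$ on $X$ is included. We use the ring \eqref{eq-transfer} to define $X^{\rm ss}$ and $X//H'$ also when $H'$ is not reductive.

Let $\Gamma(\mc L,\mc M)$ be the monoid of pairs $(n,\lambda)$, $n\geq0$, such that $\mc L^{\otimes n}$ has a $B$-eigensection of weight $\lambda$ and $\mc M^{\otimes n}$ has a $B^-$-eigensection of weight $-\lambda$. By Fact 3 it is the intersection of a lattice with a rational polyhedral cone, so it is finitely generated. In case (a) the first condition implies the second.

In case (b), let $\mc B'$, $\mc D'$, $\Pi'$, $R'$, $\Gamma'$ be the objects attached to $Y$ as above, with $B^-$ in place of $B$. Set $\Delta=\Pi\times\Pi'$.

In case (a), set $\Pi'=\Pi$ and let $\Delta\subset\Pi\times\Pi'$ be the diagonal. Define $R'$ by the same formula as $R$, taking sections over $Y$ and twisting the action by $\theta$. Let $\Gamma'$ be its monoid of homogeneous $B^-$-eigenvectors up to scalars. These are still determined by degree and weight.

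In both cases, set
$$A=\bigoplus_{(e,e')\in\Delta}(R_e\otimes R'_{e'})^G ,$$
$$M=\{(m,m')\in\Gamma\times\Gamma'\mid(\deg m,\deg m')\in\Delta,\ \wt(m)+\wt(m')=0\}.$$

\begin{lem}\label{lem-free}
There is a finite subset $\mc A\subset M$ such that $M=\NN^{\mc A}\times M^\times$, and $M^\times$ is a lattice. In case (a) we may take $\mc A=\{(s_D,s_D)\mid D\in\mc B\}$.
\end{lem}

\begin{proof}
In case (a), a $B^-$-eigenvector of weight $-\lambda$ for the twisted action is a $B$-eigenvector of weight $\lambda$ for the original action. Eigenvectors are determined by degree and weight, so $M$ is the diagonal copy of $\Gamma$. Now apply \eqref{eq-free}.

In case (b), consider the map $M\to\NN^{\mc B\sqcup\mc B'}$ given by divisors. Its nonempty fibers are the cosets of $M^\times$. Since every character of $G$ is the weight of a unit, its image is the set of solutions of
$$\sum_{D\in\mc B}n_D\langle\omega_D,\alpha^\vee\rangle=-\sum_{D'\in\mc B'}n_{D'}\langle\omega_{D'},\alpha^\vee\rangle\qquad(\alpha\text{ simple}).$$
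By $(*)$, each side has at most one nonzero coefficient, and that coefficient is positive. So a nontrivial equation either sets one variable equal to zero, or makes one variable a positive rational multiple of another.

Join two elements of $\mc B\sqcup\mc B'$ when they occur in the same equation. The system splits according to the connected components of this graph. On each component the rational solutions form a space of dimension at most one. Hence the solutions in $\NN$ are either zero or the multiples of a single solution, all of whose entries on that component are positive. Thus the image of $M$ is a free monoid, and we lift its basis to $M$.
\end{proof}

\subsection{Leading terms}
The torus $C$ acts on $A$ through the first factor. Call $f\in A$ \emph{homogeneous} if it is homogeneous for $\Delta$ and is an eigenvector of $C$. Write such an $f\neq0$ as $\sum_\mu f_\mu$, where $f_\mu$ has weight $(\mu,-\mu)$ for $T\times T$. The largest $\lambda$ with $f_\lambda\neq0$ is the \emph{top weight} of $f$.

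\begin{lem}\label{lem-lead}
(1) If $f$ is homogeneous with top weight $\lambda$, then $f_\lambda$ is a multiple of $v_m\otimes v_{m'}$ for a unique element $\nu(f)=(m,m')$ of $M$. We have $\nu(fg)=\nu(f)+\nu(g)$.

(2) Homogeneous elements with distinct values of $\nu$ are linearly independent.

(3) Let $e\in\Delta$. A set of homogeneous elements of $A_e$ spans $A_e$ if it realizes every value taken by $\nu$ on $A_e$.

(4) For each $a\in M$ there are $q\geq1$ and a homogeneous $f\in A$ with $\nu(f)=qa$. In characteristic zero one may take $q=1$.
\end{lem}

\begin{proof}
(1) Let $N\subset R$ be the smallest subspace with $f\in N\otimes R'$. It is $G$-stable because $f$ is invariant. Its weights are the $\mu$ with $f_\mu\neq0$. So $\lambda$ is its largest weight, and the corresponding weight space is fixed by $U$. The same argument on the second factor gives $f_\lambda\in R^U\otimes R'^{\,U^-}$. The degrees and weights are fixed, so $f_\lambda$ has the stated form. Additivity holds because $R\otimes R'$ is a domain.

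(2) In a fixed degree, distinct values of $\nu$ give distinct top weights.

(3) Given a homogeneous $f\in A_e$, subtract a multiple of an element of the set with the same value of $\nu$. The result is zero, or is homogeneous with the same $C$-weight and a smaller top weight. There are finitely many dominant weights of bounded height with a given restriction to $C$, so the process stops.

(4) Write $a=(m,m')$ and $\lambda=\wt(m)$. Let $N$ and $N'$ be the $G$-modules generated by $v_m$ and $v_{m'}$. The simple module $L$ of highest weight $\lambda$ is a quotient of $N$, and $L^*$ is a quotient of $N'$. Apply Fact 1 to $N\otimes N'\to L\otimes L^*$ and to the identity of $L$. We get an invariant $F\in\Sym^q(N\otimes N')$ lifting the $q$-th power of the identity.

The weight space of weight $(q\lambda,-q\lambda)$ in $\Sym^q(N\otimes N')$ is the line spanned by $(v_m\otimes v_{m'})^q$. The component of $F$ on this line is nonzero, since this is true for its image. No weight larger than $q\lambda$ occurs in the first factor. So the image $f$ of $F$ under multiplication in $R\otimes R'$ is homogeneous and invariant, with $\nu(f)=qa$.
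\end{proof}

\subsection{The quotient}
Apply Lemma \ref{lem-lead} (4) to the elements of $\mc A$ and raise the resulting invariants to suitable powers. We obtain one integer $q$ and homogeneous invariants $\varphi_a$, for $a\in\mc A$, with $\nu(\varphi_a)=qa$. Any such choice may be used in this subsection and the next. In characteristic zero we take $q=1$.

For $a=(m,m')$ in a basis of $M^\times$, let $\varphi_a$ be the invariant unit $(v_m\otimes v_{m'})^q$. By Lemma \ref{lem-free} there are no relations to check, so these choices extend to a multiplicative map
\begin{equation}\label{eq-phi}
M\to A,\qquad a\mapsto\varphi_a,\qquad\text{with }\nu(\varphi_a)=qa .
\end{equation}
It does not depend on $\mc L$ or $\mc M$.

\begin{thm}\label{thm-quot}
In cases (a) and (b), the map \eqref{eq-phi} induces a finite injective homomorphism
$$k[\Gamma(\mc L,\mc M)]\to A(\mc L,\mc M)$$
which multiplies degrees by $q$. If $q=1$, and in particular in characteristic zero, it is an isomorphism of graded algebras.
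\end{thm}

\begin{proof}
Let $e\in\Delta$ represent $(\mc L,\mc M)$. Then $A(\mc L,\mc M)=\bigoplus_{n\geq0}A_{ne}$, and $\Gamma(\mc L,\mc M)$ is identified with the monoid
$$\Sigma=\{(n,a)\in\NN\times M\mid\deg a=ne\}.$$
Send $(n,a)$ to $\varphi_a$, placed in degree $qn$. This is a homomorphism, and it is injective by Lemma \ref{lem-lead} (2). If $q=1$, it is surjective by Lemma \ref{lem-lead} (3).

In general, consider the pairs $(n,\nu(f))$ with $f\in A_{ne}$ homogeneous. They form a subset of $\Sigma$ which is stable under adding $q\Sigma$. As $k[\Sigma]$ is a finite module over the noetherian ring $k[q\Sigma]$, this subset is a finite union of translates $(n_j,\nu(f_j))+q\Sigma$. By Lemma \ref{lem-lead} (3), the $f_j$ generate $A(\mc L,\mc M)$ as a module over the image.
\end{proof}

Let $X$ be projective and $\mc L$ ample. The \emph{moment polytope} $P(X,\mc L)$ is the closure of the set of $\lambda/n$, where $\lambda$ is the weight of a $B$-eigensection of $\mc L^{\otimes n}$. Its toric variety is the Proj of the algebra of the monoid of these pairs $(n,\lambda)$. In case (b), with $Y$ also projective and $\mc M$ ample, the polytope in Theorem \ref{thm-quot} is $P(X,\mc L)\cap-w_0P(Y,\mc M)$, where $w_0$ is the longest element of the Weyl group.

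Let $G\cdot x_0=G/H$ be the open orbit of $X$. The open orbit of $X^*$ is $G/H^-$. We always linearize the action of $H^-$ on $X$ as in \eqref{eq-transfer}, with $\mc M=\mc L|_{G/H^-}$. The character $\chi$ is trivial when $H$ acts trivially on the fiber $\mc L_{x_0}$.

\begin{cor}\label{cor-toric}
Assume that $k$ has characteristic zero.

(1) For every projective spherical variety $X$ and every ample $\mc L$, the quotients $(X\times X^*)//G$ and $X//H^-$ are isomorphic to the toric variety of $P(X,\mc L)$.

(2) If $H$ is reductive and acts trivially on $\mc L_{x_0}$, the same holds for $X//H$.

(3) For every reductive spherical subgroup $H$, the algebra $k[G]^{H\times H}$ is isomorphic to the algebra of the monoid $\Gamma_H$ of highest weights of $k[G/H]$.
\end{cor}

\begin{proof}
Part (1) is case (a) with $Y=X^*$ and with $Y=G/H^-$.

If $H$ is reductive, a simple module has a nonzero $H$-fixed vector exactly when its dual does. So $G/H$ and $G/H^-$ have the same monoid of highest weights. A smooth affine spherical variety is determined by this monoid, \cite{Lo}. Hence $H^-$ is conjugate to $H$, which gives (2). For (3), use case (a) with $X=G/H$ and $\mc L=\OO$, in degree zero.
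\end{proof}

\subsection{The semi-stable locus}
For $a\in\mc A$, the invariant $\varphi_a$ is a section of a divisorial sheaf on the normal variety $X\times Y$. Let $\Theta_a$ be the support of its divisor.

\begin{thm}\label{thm-ss}
Let $k$ have any characteristic.

(1) In cases (a) and (b), a point $z\in X\times Y$ is semi-stable if and only if there is $(n,b)\in\Sigma$ with $n>0$ such that $z\notin\Theta_a$ for every $a\in\mc A$ occurring in $b$. Here $\Sigma$ is as in the proof of Theorem \ref{thm-quot}.

(2) Let $X$ be any spherical variety with open orbit $G/H$. There are $H^-$-stable effective divisors $Z_D\sim qD$, for $D\in\mc B$, with $Z_D=qD$ when $D$ is $G$-stable, which have the following property. For every $\mc L$, a point $x\in X$ is semi-stable for $H^-$ if and only if
$$[\mc L]\in\sum_{D\in\mc B,\ x\notin Z_D}\QQ_{\geq0}\,[D]\qquad\text{in }\Cl(X)\otimes\QQ .$$
\end{thm}

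\begin{proof}
(1) By Theorem \ref{thm-quot}, every homogeneous invariant of positive degree satisfies a homogeneous equation of integral dependence over the span of the $\varphi_b$. So $z$ is semi-stable if and only if some $\varphi_b$ of positive degree does not vanish at $z$. This $\varphi_b$ is a section of an invertible sheaf, so its zero set is the support of its divisor. That support is the union of the $\Theta_a$ for the $a$ occurring in $b$.

(2) Take $Y=G/H^-$ and identify $\mc A$ with $\mc B$. When $D$ is $G$-stable, $s_D$ is a $G$-eigenvector and we choose $\varphi_D=(s_D\otimes s_D)^q$. The section $\varphi_D(\,\cdot\,,x_0)$ of $\OO(qD)$ is nonzero, because $G\cdot(X\times x_0)=X\times Y$. It is an eigenvector of $H^-$. Let $Z_D$ be its divisor.

By Fact 3, the divisors of the $B$-eigensections of $\mc L^{\otimes n}$ are exactly the elements of $\NN^{\mc B}$ in the class of $\mc L^{\otimes n}$. So (2) follows from (1), after multiplying $n$ to clear denominators and torsion.
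\end{proof}

On a wonderful variety the colors form a basis of the Picard group, and ample classes have positive coordinates in this basis; see \cite{Br}. In this situation the criterion often becomes independent of $\mc L$.

\begin{cor}\label{cor-pieces}
Let $X$ be projective. Assume that the colors form a basis of $\Cl(X)\otimes\QQ$, and that $\mc L$ is ample with positive coordinates. Assume also that the class of each $G$-stable prime divisor $F$ has exactly one positive coordinate, at the color $D(F)$.

For $x\in X$, let $J$ be the set of $G$-stable prime divisors not containing $x$. Then $x$ is semi-stable for $H^-$ if and only if $x\notin Z_D$ for every color $D\notin D(J)$.
\end{cor}

\begin{proof}
For $m\in\mathbb R_{\geq0}^J$ write
$$[\mc L]=\sum_{F\in J}m_F[F]+\sum_{D\in\mc D}n_D(m)[D].$$
If $D\notin D(J)$, then $n_D(m)\geq n_D(0)>0$ for all $m$. By Theorem \ref{thm-ss} the condition is therefore necessary.

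The $m$ with all $n_D(m)\geq0$ form a nonempty rational polyhedron. It is bounded, as one sees by taking degrees with respect to $\mc L$. Choose a vertex at which $\sum m_F$ is maximal. Increasing $m_F$ decreases only $n_{D(F)}$, so $n_{D(F)}$ vanishes at this vertex for every $F\in J$. By Theorem \ref{thm-ss} the condition is sufficient.
\end{proof}

For the wonderful compactification of an adjoint group, the classes of the boundary divisors are given by the Cartan matrix, so the corollary applies. One may take $q=1$ in any characteristic, with $Z_{D_i}$ defined by the $i$-th fundamental character. In the notation of \cite{HS}, the point $h_J$ acts with rank one in the $i$-th fundamental module for $i\notin J$. These characters are all nonzero at $(g_1,g_2)\cdot h_J$ exactly when $g_1P_J^-g_1^{-1}$ and $g_2P_Jg_2^{-1}$ are opposite. This defines the open $G$-stable piece of the orbit, and we recover the untwisted semi-stable locus of \cite{HS}.

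\subsection{Fibers of the quotient map}
In this subsection $k$ has characteristic zero and we are in case (b). Then $R=\bigoplus_{m\in\Gamma}V_m$, where $V_m$ is the simple module generated by $v_m$, and similarly $R'=\bigoplus V'_{m'}$. Filter $R$ by $\hgt(\wt(m))$ and $R'$ by $-\hgt(\wt(m'))$. The elements of $\Gamma$ of height zero form the monoid $\Gamma_0=\NN^{\mc B-\mc D}\times\Gamma^\times$.

\medskip\noindent
\textbf{Fact 5.} (\cite{Po}, \cite{VP})
We have $\operatorname{gr}R=k[\Gamma_0]\otimes S$, where $S=\bigoplus_{m\in\NN^{\mc D}}V_m$ with the Cartan product. The variety $K=\Spec S$ is Cohen--Macaulay. Under $(*)$, its $G$-orbits are $K_I=G\cdot z_I$ for $I\subset\mc D$. Here $z_I$ is the $U^-$-fixed point at which $s_D=1$ for $D\in I$ and $s_D=0$ otherwise. The orbit $K_I$ is a torus bundle of rank $|I|$ over the flag variety attached to $\sum_{D\in I}\omega_D$.

\medskip
We use primes for the corresponding objects of $Y$. By $(*)$, removing a color from $I$ lowers the dimensions of both the torus and the flag variety. Hence
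\begin{equation}\label{eq-codim}
\operatorname{codim}K_I\geq2\,|\mc D-I| .
\end{equation}

\begin{thm}\label{thm-flat}
In case (b) and in characteristic zero, $A\cong k[M]$ is a polynomial ring over a Laurent polynomial ring, and $R\otimes R'$ is a free $A$-module. If moreover no spherical root of $X$ or $Y$ is twice a simple root, then all closed fibers of $\Spec(R\otimes R')\to\Spec A$ are reduced.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas \ref{lem-free} and \ref{lem-lead}. For $a=(m,m')\in\mc A$ we take $\varphi_a$ to be a nonzero invariant of $V_m\otimes V'_{m'}$.

By the proof of Lemma \ref{lem-free}, the elements of $\mc A$ of height zero correspond to the $G$-stable prime divisors of $X$ and $Y$. Let $a_1,\dots,a_r$ be the others. They involve pairwise disjoint sets of colors. By $(*)$, their weights $\lambda_1,\dots,\lambda_r$ have pairwise disjoint nonempty supports in the set of simple roots. Up to a unit, the symbol of $\varphi_{a_i}$ is an element $\psi_i\in S\otimes S'$. Let $\mc N\subset K\times K'$ be the scheme defined by the $\psi_i$. We first show that $\mc N$ has codimension $r$.

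Consider a stratum $K_I\times K'_{I'}$ and let $d=|\mc D-I|+|\mc D'-I'|$. If $a_i$ involves only colors in $I\sqcup I'$, then up to a unit
$$\psi_i(g\cdot z_I,\ g'\cdot z'_{I'})=\delta_{\lambda_i}(g^{-1}g').$$
Here $\delta_\lambda(g)$ is the coefficient of $v$ in $gv$, for a highest weight vector $v$ of weight $\lambda$. This applies to at least $r-d$ indices $i$.

The cell $B^-wB$ has codimension $\ell(w)$ in $G$. The function $\delta_\lambda$ vanishes on it if some $s_\alpha$ with $\alpha$ in the support of $\lambda$ occurs in $w$, and vanishes nowhere on it otherwise. Since the supports are disjoint, $\mc N$ has codimension at least $r-d$ in the stratum. By \eqref{eq-codim}, this part of $\mc N$ has codimension at least $r+d$ in $K\times K'$. So $\mc N$ has pure codimension $r$, and each of its components meets the open stratum.

The ring $S\otimes S'$ is connected graded and Cohen--Macaulay. So $\psi_1,\dots,\psi_r$ is a regular sequence, and $S\otimes S'$ has a homogeneous basis over $k[\psi_1,\dots,\psi_r]$. Also $k[\Gamma_0\times\Gamma_0'][\psi_1,\dots,\psi_r]$ is free over $\operatorname{gr}A$; a basis is given by coset representatives of $M^\times$ in $\Gamma^\times\times\Gamma'^\times$. Hence $\operatorname{gr}(R\otimes R')$ has a homogeneous basis over $\operatorname{gr}A$. The filtration is indexed by $\NN$, so a lift of this basis is a basis of $R\otimes R'$ over $A$, compatible with the filtrations.

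Now assume the additional hypothesis. By Fact 4, all nonzero coefficients in the equations of Lemma \ref{lem-free} equal $1$. So each $\delta_{\lambda_i}$ is, up to a unit, a product of distinct $\delta_{\omega_\alpha}$. A component of $\mc N$ corresponds to a cell $B^-wB$ with $w=s_{\alpha_1}\cdots s_{\alpha_r}$, where after renumbering $\alpha_i$ lies in the support of $\lambda_i$.

Let $u_\alpha$ parametrize the root subgroup of $\alpha$, and use the standard representatives $\dot s_\alpha$. As in \cite{St}, set
$$g(t)=u_{\alpha_1}(t_1)\dot s_{\alpha_1}\cdots u_{\alpha_r}(t_r)\dot s_{\alpha_r}.$$
Then $\delta_{\omega_{\alpha_i}}(g(t))=\pm t_i$, because the other factors fix both the highest weight vector and its dual covector. So the $\delta_{\lambda_i}$ have independent differentials at $g(0)\in B^-wB$. Thus $\mc N$ is generically reduced. Being Cohen--Macaulay, it is reduced.

Finally, let $\mathfrak m$ be a maximal ideal of $A$. By the filtered freeness, the associated graded ring of $(R\otimes R')/\mathfrak m$ is the tensor product of $k[\mc N]$ with the coordinate ring of a coset of a diagonalizable group. It is reduced, and hence so is $(R\otimes R')/\mathfrak m$.
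\end{proof}

\begin{cor}\label{cor-flat}
Assume that $k$ has characteristic zero and $G$ is semisimple and simply connected. Let $H_1$, $H_2$ be connected semisimple spherical subgroups such that $G/H_1$ and $G/H_2$ satisfy $(*)$. Then $H_1\backslash\backslash G//H_2$ is an affine space, and $G$ is faithfully flat over it. The fibers are reduced under the additional hypothesis of Theorem \ref{thm-flat}.
\end{cor}

\begin{proof}
Take $X=G/H_1$ and $Y=G/H_2$. The groups $H_i$ have no nontrivial characters, so every linearized invertible sheaf on $X$ or $Y$ is trivial. Thus $R=k[X]\otimes k[\Pi]$ and $R'=k[Y]\otimes k[\Pi']$. Likewise $M=M_0\times\Pi\times\Pi'$, where $M_0$ is the part of degree zero. The monoid $M_0$ has no units, so it is free by Lemma \ref{lem-free}, and $k[X\times Y]^G\cong k[M_0]$.

Setting the Laurent variables equal to $1$ in Theorem \ref{thm-flat} gives the other assertions for $X\times Y$. They pass to $G$ through the smooth surjections $G\times G\to X\times Y$ and $(g,g')\mapsto g^{-1}g'$.
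\end{proof}

\subsection{Examples}
We end with three examples, in characteristic zero, which mark the limits of the results.

\medskip\noindent
\textbf{Example 1.} \emph{The quotient need not be a torus modulo a finite group.}
Let $G=SL_5$. The subgroup $Sp_4$ is spherical, \cite{Kr}, and fixes a line in each $\wedge^ik^5$. The torus of matrices $\operatorname{diag}(t,t,t,t,t^{-4})$ acts on these lines, for $1\leq i\leq4$, with weights $-4,2,-2,4$. Let $H$ be generated by $Sp_4$ and this torus. Then
$$\Gamma_H=\Bigl\{\sum a_i\omega_i\ \Bigm|\ a_i\in\NN,\ 2a_1+a_3=a_2+2a_4\Bigr\}.$$
Its cone has dimension three and has four extremal rays. By Corollary \ref{cor-toric}, $H\backslash\backslash G//H$ is a toric variety which is not $\QQ$-factorial. So it is not a quotient of a smooth variety by a finite group.

\medskip\noindent
\textbf{Example 2.} \emph{In case (b), condition $(*)$ is needed for both varieties.}
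Let $G=SL_2^{12}$, with one factor for each half-edge of the complete graph on four vertices. Let $H_1=SL_2^4$ and $H_2=SL_2^6$ be embedded diagonally according to the vertices and to the edges. Both are spherical, and $G/H_2$ satisfies $(*)$.

Contracting a spanning tree identifies $H_1\backslash\backslash G//H_2$ with the quotient of $SL_2^3$ by simultaneous conjugation. This variety is factorial. It is singular, because near the trivial triple it is \'etale locally $\mathfrak{sl}_2^3//SL_2$, the hypersurface $y^2=\det(x_{ij})$ with $(x_{ij})$ a symmetric $3\times3$ matrix. A factorial affine toric variety is smooth, so this quotient is not toric.

\medskip\noindent
\textbf{Example 3.} \emph{Flatness can fail in case (a), even over an affine space.}
Write the symplectic space $k^4$ as $P\oplus P^\perp$ with $\dim P=2$. Let $G=Sp_4^3$, and let $H$ be generated by the three copies of $Sp(P^\perp)$ and the diagonal copy of $Sp(P)$. This subgroup is spherical, \cite{Mi}. As in Corollary \ref{cor-flat}, we have $\Gamma=\Gamma_H\times\Pi$, so $\Gamma_H$ is free by \eqref{eq-free}. Its rank is at most $6$.

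Let $b_i\in\operatorname{End}(P)$ be the corner block of the $i$-th factor. The six coefficients of the quadratic form $\det(t_1b_1+t_2b_2+t_3b_3)$ are $H\times H$-invariant. Their top weights are $\omega_2^{(i)}$ and $\omega_1^{(i)}+\omega_1^{(j)}$ for $i<j$. These weights are indecomposable in $\Gamma_H$, so they form its basis. By Lemma \ref{lem-lead}, the six functions give the quotient map $G\to\mathbb A^6$.

They vanish whenever the $b_i$ have a common nonzero kernel vector. Such triples form an irreducible subvariety of codimension $5$ in $\operatorname{End}(P)^3$. It contains the zero triple, which comes from an element exchanging $P$ and $P^\perp$ in each factor. So the zero fiber has a component of codimension at most $5$, and the quotient map is not flat.

\end{document}
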